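# A random potential destroys Kardar-Parisi-Zhang scaling of two localized interacting particles in one dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the sample-to-sample fluctuations of the localized Fock-space wavefunction of two fermions with a random potential and random long-range interactions. Numerical work found that the growth exponent of these fluctuations changes from $1/2$ to the Kardar-Parisi-Zhang (KPZ) value $1/3$ once the interactions dominate. For Cauchy-distributed interactions and a smoothly distributed potential, we prove that this KPZ regime can only be transient. In the forward scattering approximation, the standard deviation of the logarithmic density at distance $r$ is at least of order $r^{1/2}$. This holds, with an explicit prefactor, for every nonzero potential, every energy and every power-law decay of the interactions. For non-decaying interactions we then remove the approximation. At a fixed, sufficiently small hopping, the exact time-averaged wave packet obeys an $r^{1/2}$ bound on average over any prescribed window of potential strengths, however weak or narrow. The proofs keep the interference between paths. They rest on an inequality between the response of a signed path sum and a first-passage time.

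## I. INTRODUCTION

In a strongly localized system, the logarithm of the wavefunction behaves much like the free energy of a directed polymer (DP). The link is the forward scattering approximation (FSA), which keeps only the shortest paths [1,2]. In two dimensions, numerical studies of conductances, wave packets and eigenstates find the KPZ exponent $\beta=1/3$ [3–5]. Two interacting particles (TIP) on a chain [6,7] offer a simple way to ask whether this survives in Fock space. Their configurations form a two-dimensional lattice, but the energies on that lattice are correlated.

Mu, Lemarié and Gong [8] studied this question for a potential of strength $W_V$ and random pair interactions of strength $W_D$, decaying with an exponent $\alpha$. They identified the potential with columnar disorder and the interactions with point disorder. Their simulations on 256 sites gave $\beta\approx1/2$ at $W_D=0$. They gave $\beta\approx1/3$ at $W_V=10$, $W_D=30$, for $\alpha$ up to about $0.2$. Whether the second regime is a phase or a finite-distance effect cannot be decided from such data.

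Related models point in both directions. Gravner, Tracy and Widom [9] proved for a solvable growth model that random column parameters produce Gaussian $r^{1/2}$ fluctuations, which mask the Tracy-Widom ones. Further models with row and column disorder are treated in Refs. [10–12]. On the other hand, it has been argued that columnar disorder in the KPZ equation is irrelevant when propagating modes average over it [13]. All these models have positive weights. The TIP amplitude is a sum of terms of both signs, so it is not even clear that a stronger potential makes it smaller. For exact Green functions, a variance linear in the length is known on strips [14], but its prefactor vanishes rapidly with the width. Here the width grows with $r$.

In this work we prove that $\beta\ge1/2$ in the presence of a potential, for interactions with the Cauchy law of the Lloyd model [15]. We do so first in the FSA and then, in an averaged form, for the exact dynamics. We bound fluctuations by the response to a small change of the disorder distribution, an idea familiar from Refs. [16–18]. The new step is to show that this response is extensive and has a definite sign despite the interference.

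Section II defines the model and states the results. Section III treats the FSA and Sec. IV the exact dynamics. Section V discusses the crossover scale and the analogy with directed polymers, and Sec. VI concludes.

## II. TIP MODEL AND FOCK-SPACE OBSERVABLES

### A. Two fermions with Lloyd interactions

On an open chain we consider

$$
H=-J\sum_{i=1}^{L-1}(c_i^\dagger c_{i+1}+{\rm h.c.})+\sum_iV_i\hat n_i+\sum_{i<j}\frac{\Delta_{i,j}}{|i-j|^\alpha}\hat n_i\hat n_j ,
\tag{1}
$$

with $J>0$, $\alpha\ge0$ and all random parameters independent. The couplings $\Delta_{i,j}$ have density $W_D/[\pi(\Delta^2+W_D^2)]$. The potential is $V_i=W_Vv_i$. The $v_i$ have an absolutely continuous density $q$ with finite variance and $\int(1+v^2)q'^2/q<\infty$. We define the Fisher information

$$
I(e)=\int\Big[1+(v-e)\frac{q'(v)}{q(v)}\Big]^2q(v)\,dv .
\tag{2}
$$

Examples are the standard Gaussian, with $I(e)=2+e^2$, and $q=\cos^2(\pi v/2)$ on $[-1,1]$. These laws replace the box distributions of Ref. [8].

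We write $\langle\cdot\rangle$ for the full average, $\langle\cdot\rangle_\Delta$ for the average at fixed potential, and $\sigma[\cdot]$ for the full standard deviation.

### B. The Fock-space graph

The Fock sites are the pairs $U=(i,j)$ with $i<j$. Neighboring sites are joined by the hopping $-J$. The site energy is $V_i+V_j+\Delta_U$, where $\Delta_U$ is Cauchy with width $W_U=W_D/|i-j|^\alpha$.

As in Ref. [8], the initial and target states are

$$
Q=(1,L),\qquad P=(n+1,L-n),\qquad r=2n,\qquad L\ge r+2 .
$$

The *level* $k(U)=(i-1)+(L-j)$ is the graph distance from $Q$. Every step changes it by $\pm1$. A path is *directed* if every step raises the level. We do not count the initial site as belonging to a path.

At a real energy $E$, put $x_U=V_i+V_j-E$ and

$$
w_U=\frac1{x_U+\Delta_U},\qquad Z(S,S')=\sum_{\pi:S\to S'}\ \prod_{U\in\pi}w_U ,
\tag{3}
$$

where the sum runs over directed paths. The FSA amplitude is $\psi_{\rm FSA}=J^rZ(Q,P)$.

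For the exact dynamics we use the density averaged over an observation time $T$,

$$
\rho_T=\frac2T\int_0^\infty e^{-2t/T}\,|\langle P|e^{-iHt}|Q\rangle|^2\,dt .
\tag{4}
$$

### C. Main results

Let

$$
\chi(y)=\frac{y^2}{1+y^2},\qquad
\kappa_r=\frac1n\sum_{d=1}^n\Big\langle\chi\Big(\frac{d^\alpha(V_1-V_2)}{2W_D}\Big)\Big\rangle .
\tag{5}
$$

For $\alpha=0$, $\kappa_r$ is a constant $\kappa>0$. For $\alpha>0$, $\kappa_r\to1$ as $r\to\infty$.

**Theorem 1 (FSA).** For all $W_V,W_D>0$, $\alpha\ge0$, real $E$, and $L\ge r+2$,

$$
\sigma\big[\ln|\psi_{\rm FSA}|^2\big]\ \ge\ \frac{r\kappa_r-1}{3\sqrt{(r+2)\,I(E/2W_V)}} .
\tag{6}
$$

**Theorem 2 (exact dynamics).** Let $\alpha=0$ and let $q$ be supported in $[-1,1]$. Fix $W_D>0$ and $0<W_1<W_2$, and evaluate $\kappa$ at $W_V=W_1$. There are constants $J_0,T_0,r_0,c>0$ such that

$$
\frac1{\ln(W_2/W_1)}\int_{W_1}^{W_2}\sigma[\ln\rho_T]\,\frac{dW_V}{W_V}\ \ge\ \frac{\kappa\,r}{4\sqrt{L\,I(0)}}
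\tag{7}
$$

whenever $0<J\le J_0$, $r\ge r_0$, $L\ge r+2$ and $T_0\le T\le e^{cr}$.

When $L$ is proportional to $r$, the right side of Eq. (7) is of order $r^{1/2}$. The threshold $J_0$ does not depend on $r$, $L$ or $T$.

## III. FLUCTUATIONS IN THE FORWARD SCATTERING APPROXIMATION

### A. The influence of a Fock site

Write $X\sim\mathcal C(a+ib)$ for a Cauchy variable with location $a$ and width $b$. We use the following standard facts.

(i) The reciprocal satisfies $1/X\sim\mathcal C\big((a+ib)/(a^2+b^2)\big)$.

(ii) For independent $X_m$ and real $c_m$, $c_0+\sum c_mX_m\sim\mathcal C\big(c_0+\sum c_ma_m+i\sum|c_m|b_m\big)$.

(iii) The Poisson formula gives $\langle\ln|X|\rangle=\ln|a+ib|$. It also gives $\langle|X|^s\rangle\le|a+ib|^s/\cos(\pi s/2)$ for $0<s<1$.

Fix two endpoints $S,S'$ and an arbitrary real array $x$. By (i), $w_U\sim\mathcal C(a_U+ib_U)$ with

$$
a_U=\frac{x_U}{x_U^2+W_U^2},\qquad b_U=\frac{W_U}{x_U^2+W_U^2}.
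$$

The mean $\Phi=\langle\ln|Z(S,S')|\rangle_\Delta$ is a smooth function of these parameters. We call $m_U=b_U\,\partial\Phi/\partial b_U$ the *influence* of $U$.

An *antichain* $\mathcal A$ is a set of sites, each on some path from $S$ to $S'$, no two of which lie on a common path. On an antichain $Z$ is affine:

$$
Z=c_0+\sum_{U\in\mathcal A}c_Uw_U .
$$

The coefficients are real and depend only on the other sites, and $c_U\ne0$ almost surely. Facts (ii) and (iii) give

$$
\Phi=\big\langle\ln|X+iY|\big\rangle_\Delta,\qquad X=c_0+\sum_{\mathcal A}c_Ua_U,\qquad Y=\sum_{\mathcal A}|c_U|b_U .
\tag{8}
$$

The derivatives of the integrand in $a_U$ and $b_U$ are bounded by $1/b_U$, so we may differentiate under the average. This yields

$$
m_U=\Big\langle\frac{|c_U|b_U\,Y}{X^2+Y^2}\Big\rangle_\Delta\ge0,\qquad \sum_{U\in\mathcal A}m_U\le1 .
\tag{9}
$$

A signed sum defines no Gibbs measure on paths. The next lemma shows that the influences nevertheless obey the bound that occupation probabilities would obey. Its proof is the classical argument behind Mirsky's theorem and the chain polytope [19].

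**Lemma 1.** For any numbers $f_U\ge0$,

$$
\sum_Um_Uf_U\le\max_\pi\sum_{U\in\pi}f_U .
$$

*Proof.* Let $F(U)$ be the largest sum of $f$ along a directed path from $S$ to $U$. Attach to $U$ the interval $(F(U)-f_U,F(U)]\subset(0,F(S')]$. If $U$ precedes $U'$ on a path, then $F(U')-f_{U'}\ge F(U)$, so their intervals are disjoint. The sites whose intervals contain a given number $t$ therefore form an antichain. By Eq. (9) their total influence is at most 1. Integrating over $t\in(0,F(S')]$ proves the claim. ∎

### B. Response to a rescaling of the potential

**Lemma 2.** For every real array $x$ and all positive widths $W_U$,

$$
\mathcal D:=-\sum_Ux_U\frac{\partial\Phi}{\partial x_U}\ \ge\ \frac13\min_\pi\sum_{U\in\pi}\chi\Big(\frac{x_U}{W_U}\Big).
\tag{10}
$$

*Proof.* Take for $\mathcal A$ all sites of one level, so that $c_0=0$ in Eq. (8). Put

$$
y_U={\rm sgn}(c_U)\frac{x_U}{W_U},\qquad p_U=\frac{|c_U|b_U}{Y},\qquad \bar y=\sum_{\mathcal A}p_Uy_U=\frac XY .
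$$

Then $\sum p_U=1$ and $m_U=\langle p_U/(1+\bar y^2)\rangle_\Delta$. Direct differentiation gives

$$
x_U\frac{\partial b_U}{\partial x_U}=-\frac{2y_U^2}{1+y_U^2}\,b_U,\qquad
x_U\frac{\partial a_U}{\partial x_U}=\frac{1-y_U^2}{1+y_U^2}\,a_U .
$$

The contribution of this level to $\mathcal D$ is therefore the average of

$$
d_{\mathcal A}=\sum_{\mathcal A}p_U\frac{2y_U^2-\bar yy_U(1-y_U^2)}{(1+y_U^2)(1+\bar y^2)}
=\sum_{\mathcal A}p_U\frac{2y_U^2-2y_U\bar y+\bar y^2+y_U^2\bar y^2}{(1+y_U^2)(1+\bar y^2)} .
$$

For the second form we subtracted $\bar y(y_U-\bar y)(1+y_U^2)$ from each numerator. This is allowed because $\sum p_U(y_U-\bar y)=0$.

The quadratic form $2y^2-2y\bar y+\bar y^2$ is at least $(y^2+\bar y^2)/3$. Hence

$$
d_{\mathcal A}\ge\frac13\Big[1-\sum_{\mathcal A}\frac{p_U}{(1+y_U^2)(1+\bar y^2)}\Big].
$$

The number $y_U^2=x_U^2/W_U^2$ does not depend on the interactions. Averaging, and summing over the $\ell$ levels visited by every path, we obtain

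$$
\mathcal D\ge\frac13\Big[\ell-\sum_Um_U\big(1-\chi(x_U/W_U)\big)\Big].
$$

Lemma 1 with $f_U=1-\chi(x_U/W_U)$ now gives Eq. (10). ∎

The right side of Eq. (10) is a first-passage time, and the columnar structure makes it large. Every directed path from $S$ to $S'$ moves the particles across the same bonds $b$ of the chain. A hop across $b=(i,i+1)$ changes $x_U$ by $\pm\nabla_bV$, where $\nabla_bV=V_{i+1}-V_i$. At one end of that hop we must therefore have $|x_U|\ge|\nabla_bV|/2$.

Let $W_b$ be an upper bound on the widths at the ends of all such hops. Each site is an end of at most two hops, and the initial site contributes at most 1. Thus

$$
\mathcal D\ \ge\ \frac16\Big[\sum_b\chi\Big(\frac{\nabla_bV}{2W_b}\Big)-1\Big].
\tag{11}
$$

This holds for every realization of the potential and every energy.

### C. Proof of Theorem 1

Take $S=Q$ and $S'=P$. When the first particle crosses the bond $(i,i+1)$, the two particles are at least $d=n+1-i$ sites apart. We may thus take $W_b=W_D/d^\alpha$ with $d=1,\dots,n$, and likewise for the second particle. Equation (11) gives $\langle\mathcal D\rangle\ge(r\kappa_r-1)/6$.

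With $e=E/2W_V$ we have $x_U=W_V[(v_i-e)+(v_j-e)]$. Therefore

$$
\mathcal D=-\sum_i(v_i-e)\frac{\partial\Phi}{\partial v_i},
$$

where the sum runs over the $r+2$ potentials on which $Z$ depends. The function $\Phi$ is Lipschitz in these variables, so we may integrate by parts:

$$
\langle\mathcal D\rangle=\Big\langle\Phi\sum_i\Big[1+(v_i-e)\frac{q'(v_i)}{q(v_i)}\Big]\Big\rangle\le\sigma[\Phi]\sqrt{(r+2)I(e)} .
\tag{12}
$$

The last step is the Cauchy-Schwarz inequality, applied to a sum of independent terms with mean zero and variance $I(e)$.

Since $\Phi$ is a conditional mean of $\ln|Z|$, we have $\sigma[\ln|\psi_{\rm FSA}|^2]\ge2\sigma[\Phi]$. Equation (6) follows. ∎

### D. Two extensions

*Sample-dependent energy.* Reference [8] evaluates the FSA at $E=E_Q$, the energy of the initial site. For $\alpha=0$ this choice still gives a variance of order at least $r$. To see this, condition on $E_Q=E$. The density of the potential is then multiplied by a bounded Cauchy factor in $V_1+V_L-E$. This changes the law of only two potentials and two bonds, and it adds a bounded term to the sum in Eq. (12). Hence

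$$
\liminf_{r\to\infty}\ r^{-1/2}\,\sigma\big[\ln|\psi_{\rm FSA}|^2\,\big|\,E_Q=E\big]\ge\frac{\kappa}{3\sqrt{I(e)}} .
$$

The total variance is at least the mean conditional variance, and Fatou's lemma gives the claim.

*More particles.* Lemmas 1 and 2 use only that the paths are the shortest paths between two vertices of a graph. Suppose that each configuration of $N$ fermions carries its own independent Cauchy energy of width $W_D$, in addition to the potential. All shortest paths between two configurations cross each bond the same number of times, so Eq. (11) holds with multiplicities. For any two configurations at distance $r$, the same proof gives

$$
\sigma\big[\ln|\psi_{\rm FSA}|^2\big]\ge\frac{r\kappa-1}{3\sqrt{L\,I(E/NW_V)}} .
$$

For the two opposite domain walls at half filling, $r=L^2/4$. At $E=0$ the bound is then of order $r^{3/4}$. This concerns $N$-body random interactions. Pair interactions with $N>2$ are not covered.

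## IV. FLUCTUATIONS OF THE EXACT WAVE PACKET

We now include all paths and all resonances. The plan is to show that raising $W_V$ from $W_1$ to $W_2$ lowers $\langle\ln\rho_T\rangle$ by an amount proportional to $r$.

Set $\alpha=0$, $W_D=1$ and $\lambda=W_2/W_1$, and fix the numbers $v_i$. We compare two systems.

- The *weak* system has $x_U=W_1(v_i+v_j)-E$ and resolvent $G=(H-E-i\gamma)^{-1}$.
- The *strong* system has potential strength $W_2$ and energy $E^+=\lambda E$, so its array is $\lambda x$. Its resolvent is $G^+=(H^+-E^+-i\gamma^+)^{-1}$.

Here $\gamma,\gamma^+>0$, and a superscript $+$ always refers to the strong system. In Secs. IV A and IV B we assume $\lambda|x_U|\le K$. The symbol $C$ denotes absolute constants, and $C_K$ denotes constants that depend only on $K$ and $\lambda$.

### A. A distance built from the Green function

Let $u(S,S')=\langle\ln|G(S,S')|\rangle_\Delta$.

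**Lemma 3.** For three distinct sites, $u(S,S'')\ge u(S,S')+u(S',S'')-\ln2$.

*Proof.* Vary only $\Delta=\Delta_{S'}$. By the Schur complement formula there are numbers $p,A_0,A_1$, independent of $\Delta$, such that

$$
G(S,S'')=\frac{A_0(\Delta-p)+A_1}{\Delta-p},\qquad G(S,S')G(S',S'')=\frac{A_1}{(\Delta-p)^2}.
$$

For complex $\zeta$, the Poisson formula gives $\langle\ln|\Delta-\zeta|\rangle=\ln\mathcal N(\zeta)$, where

$$
\mathcal N(\zeta)^2=({\rm Re}\,\zeta)^2+(1+|{\rm Im}\,\zeta|)^2 .
$$

In particular $\mathcal N(\zeta)\ge\max(1,|\zeta|)$.

If $A_0\neq0$, write the first numerator as $A_0(\Delta-\zeta)$. Then

$$
|A_1|=|A_0||p-\zeta|\le|A_0|(1+|p|)\,\mathcal N(\zeta).
$$

The mean logarithm of this numerator is therefore at least $\ln|A_1|-\ln(1+|p|)$. The same bound is trivial when $A_0=0$. It follows that

$$
\langle\ln|G(S,S'')|\rangle\ge\langle\ln|G(S,S')G(S',S'')|\rangle+\ln\frac{\mathcal N(p)}{1+|p|}.
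$$

The last term is at least $-\ln2$. Averaging over the other couplings proves the lemma. ∎

**Lemma 4.** Fix $\ell$ and $K$. For all sufficiently small $J$ and $\gamma$, uniformly in $L$ and $x$,

$$
u(S,S')\ge d\ln J+\Phi(S,S')-C_K
$$

whenever $S'$ is reached from $S$ by $d$ directed steps with $1\le d\le\ell$.

*Proof.* Let $B$ be the rectangle with opposite corners $S$ and $S'$. As a function of each $\Delta_U$, $G$ is bounded and analytic in the lower half-plane. Since $\ln|G|$ is subharmonic, replacing $\Delta_U$ by $-i$ at all sites outside $B$ can only lower $u$.

Next conjugate the matrix by ${\rm diag}[(8J)^{k(U)}]$. Forward hops become $-1/8$, backward hops become $-8J^2$, and $G(S',S)=(8J)^d\widetilde G(S',S)$.

Outside $B$, the diagonal entries have modulus at least 1. The hopping has norm at most $1/2$ when $J\le1/8$. The Schur complement on $B$ is therefore within $O(J^2+\gamma)$ of its value at $J=\gamma=0$, uniformly in $L$. At that point the outside contributes nothing, because no directed path leaves a rectangle and returns to it. There we have $\widetilde G(S',S)=8^{-d}w_SZ(S,S')$.

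By Cramer's rule, $\widetilde G(S',S)$ is a ratio of two polynomials in the couplings on $B$, each affine in every variable. Their coefficients converge uniformly as $J,\gamma\to0$. The limits lie in a compact set of nonzero polynomials.

The functional $f\mapsto\langle\ln|f|\rangle$ is continuous on nonzero polynomials of this type. Indeed, for $f=A+A'\Delta$, the second moment of $\ln[|f|/\max(|A|,|A'|)]$ is bounded by an absolute constant. Induction on the number of variables then gives locally uniform second moments of $\ln|f|$, and hence uniform integrability.

For small $J$ and $\gamma$ we conclude that $u\ge d\ln J+\langle\ln|w_S|\rangle_\Delta+\Phi-1$. Finally, $\langle\ln|w_S|\rangle_\Delta\ge-\ln(1+K)$. ∎

We now add the gain provided by Lemma 2. For $S=(i,j)$ and $S'=(i',j')$ define

$$
h(S,S')=\frac{\ln\lambda}6\sum_b\chi\Big(\frac{W_1\nabla_bv}2\Big).
$$

The sum runs over the bonds between $i$ and $i'$ and over those between $j$ and $j'$. This function is a pseudometric. Since $\chi(y)$ increases with $|y|$, integrating Eq. (11) from $x$ to $\lambda x$ gives

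$$
\Phi^+(S,S')\le\Phi(S,S')-h(S,S')+\tfrac16\ln\lambda .
$$

By Lemma 3, the function

$$
\mu=\ln2-u+h
$$

satisfies the triangle inequality on distinct sites. For small $J$ and $\gamma$, Lemma 4 gives two bounds on it. First, chaining nearest neighbors along a shortest path shows that

$$
\mu(S,S')\le m\,[\ln(1/J)+C_K]
\tag{13}
$$

if $S\neq S'$ are joined by a walk of $m$ steps. Second,

$$
\mu(S,S')\le\ell\ln(1/J)-\Phi^+(S,S')+C_K
\tag{14}
$$

if they are joined by $\ell$ directed steps.

We also need two estimates on such a directed block:

$$
\langle|Z^+|^s\rangle_\Delta\le\frac{e^{s\Phi^+}}{\cos^\ell(\pi s/2)},\qquad \Phi^+\le3\ell .
\tag{15}
$$

For the first, reveal the $\ell$ levels one at a time. Given all other levels, $Z^+$ is a Cauchy variable. By fact (iii) and Jensen's inequality, each martingale increment $D$ of $\ln|Z^+|$ has a conditional mean of $e^{sD}$ that is at most $1/\cos(\pi s/2)$. Multiplying these bounds gives the first estimate. For the second, summing over at most $2^\ell$ paths gives $\langle|Z^+|^{1/2}\rangle_\Delta\le(2\sqrt2)^\ell$, and Jensen's inequality applies.

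### B. Comparing the two potential strengths

**Proposition 1.** For every $\varepsilon>0$ there is $s\in(0,1/2]$ with the following property. For every $K$ there are $J_0,\gamma_0,C'>0$ such that

$$
\langle|G^+(P,Q)|^s\rangle_\Delta\le C'\exp\big\{s\,[u(Q,P)-h(Q,P)+2\varepsilon r]\big\}
\tag{16}
$$

for all $J\le J_0$, all $\gamma,\gamma^+\le\gamma_0$, and all $r$ and $L\ge r+2$.

*Proof.* We adapt the fractional-moment method and the self-avoiding path expansion [20,21]. The adaptation lets us sum directed paths coherently over blocks of $\ell$ levels. We use $|\sum z_m|^s\le\sum|z_m|^s$ throughout.

**Step 1: isolating the resonances.** Let $4J<\delta\le1$. Let $R$ consist of $P$, $Q$ and all sites with $|\lambda x_U+\Delta_U|\le\delta$. Put $\tilde w_U=(\lambda x_U+\Delta_U-i\gamma^+)^{-1}$ outside $R$, and $\tilde w_U=0$ on $R$.

Outside $R$ the expansion in powers of $J$ converges absolutely. Let $M$ be the Schur complement on $R$. For $U\ne U'$, the entry $-M(U,U')$ is a sum over walks whose interior avoids $R$. All principal submatrices of $M$ are invertible because $\gamma^+>0$.

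For $U\neq P$, the resolvent identity reads

$$
M^{-1}(P,U)=-M^{-1}(U,U)\sum_{U'\neq U}(M_{\setminus U})^{-1}(P,U')\,M(U',U).
$$

Iterating it from $U=Q$ gives

$$
G^+(P,Q)=\sum_\omega J^{|\omega|}\prod_{\text{visits to }U\notin R}\tilde w_U\ \prod_mg_m .
\tag{17}
$$

The sum runs over walks $\omega$ from $Q$ to $P$ that visit no site of $R$ twice. If $U_0=Q,U_1,\dots$ are the successive visits to $R$, then $g_m$ is the diagonal entry at $U_m$ of the inverse of $M$ with $U_0,\dots,U_{m-1}$ removed. Thus $g_m=1/(\Delta_{U_m}-p_m)$, where $p_m$ does not depend on $\Delta_{U_0},\dots,\Delta_{U_m}$.

Condition on $R$ and on the couplings outside it. The couplings on $R$ remain independent, with densities at most $C/\delta$. Integrate over $\Delta_{U_0},\Delta_{U_1},\dots$ in this order. Each $|g_m|^s$ then contributes at most $C\delta^{-s}$.

**Step 2: cutting the walks.** Cut each walk at its last visits $S_1,S_2,\dots$ to the levels $\ell,2\ell,\dots$ that lie below $r$. Put $S_0=Q$. After its initial site, each piece stays above its initial level. Conversely, concatenating pieces with this property gives a walk with these last visits.

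Call a piece *regular* if it has exactly $\ell$ steps and avoids $R$ after its initial site. A regular piece is directed. The final piece contains $P$ and is never regular.

Fix the points $S_b$ and all irregular pieces. This fixes the sequence of visits to $R$, and hence the product of the $g_m$. Each regular piece can now be summed freely. The sum is $J^\ell\widetilde Z(S_b,S_{b+1})$, where $\widetilde Z$ is Eq. (3) with the weights $\tilde w$.

Only now do we take the power $s$ and integrate over the couplings on $R$. After dropping the self-avoidance constraint, we find

$$
\langle|G^+(P,Q)|^s\rangle_\Delta\le C\delta^{-s}\sum_{S_1,S_2,\dots}\Big\langle\prod_b\tau(S_b,S_{b+1})\Big\rangle_\Delta ,
\tag{18}
$$

where the last endpoint is $P$ and

$$
\tau(S,S')=J^{s\ell}|\widetilde Z(S,S')|^s+\sum_{\omega:S\to S'\ \text{irregular}}J^{s|\omega|}\prod_{U\in\omega}\varphi_U .
$$

Here $\varphi_U=|\tilde w_U|^s$ outside $R$ and $\varphi_U=C\delta^{-s}$ on $R$. The first term of $\tau$ is absent for the final piece.

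In the final piece, and in all pieces longer than $\ell$, replace every $\varphi_U$ by its upper bound $C\delta^{-s}$. The factor with index $b$ then depends only on the couplings in levels $b\ell+1,\dots,(b+1)\ell$. The average in Eq. (18) therefore factorizes.

**Step 3: one block.** Since the Cauchy density is bounded, we have, uniformly in $x$,

$$
\langle\varphi_U\rangle_\Delta\le C,\qquad
\langle\varphi_U1_{U\in R}\rangle_\Delta\le C\delta^{1-s},\qquad
\langle|\tilde w_U-w_U^+|^s\rangle_\Delta\le C\delta^{1-s}+(\gamma^+/\delta^2)^s
$$

for $U\neq P,Q$. There are at most $2^\ell$ directed pieces. By Eq. (15), the pieces of length exactly $\ell$ therefore contribute at most

$$
J^{s\ell}\big[e^{s\Phi^+}\cos^{-\ell}(\pi s/2)+o(1)\big]
$$

to $\langle\tau(S,S')\rangle_\Delta$. At fixed $\ell$ and $s$, the error $o(1)$ is made small by choosing first $\delta$ and then $\gamma^+$ small.

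For $0<\theta<1$ introduce

$$
\nu(S,S')=(1-\theta)\,\mu(S,S')+\theta\,[k(S')-k(S)]\ln(1/J).
$$

This function also satisfies the triangle inequality. A directed piece has at most $\ell+1$ possible endpoints, and there are at most $4^m$ walks of $m$ steps. We use Eqs. (14) and (15) for the main term and Eq. (13) for the others. The result is

$$
\sum_{S'}\langle\tau(S,S')\rangle_\Delta\,e^{s\nu(S,S')}
\le\frac{(\ell+1)\,e^{C_K+3s\theta\ell}}{\cos^\ell(\pi s/2)}+o(1)+\sum_{m>\ell}(C_K\delta^{-s})^mJ^{s\theta(m-\ell)} .
\tag{19}
$$

We choose the parameters in the following order.

1. Choose $s\le1/2$ with $-\ln\cos(\pi s/2)\le s\varepsilon/4$. This choice depends only on $\varepsilon$.
2. Choose $\theta\le\min(\varepsilon/12,\varepsilon/C_K)$.
3. Choose $\ell$ with $\ln(\ell+1)+C_K\le s\varepsilon\ell/4$. The first term of Eq. (19) is then at most $e^{3s\varepsilon\ell/4}$.
4. Choose $\delta$, and then $\gamma_0$ and $J_0$, so small that Lemma 4 applies and Eq. (19) is at most $e^{s\varepsilon\ell}$.

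For the final piece, the weighted sum is bounded by a constant independent of $J$. This follows from the estimate that gave the last term of Eq. (19), with $\ell$ replaced by the number of levels that remain.

**Step 4: summing the blocks.** Insert into Eq. (18) the inequality

$$
1\le e^{-s\nu(Q,P)}\prod_be^{s\nu(S_b,S_{b+1})} .
$$

Summing over the $S_b$ gives

$$
\langle|G^+(P,Q)|^s\rangle_\Delta\le C'e^{-s\nu(Q,P)+s\varepsilon r}.
$$

By Eq. (13), $\nu(Q,P)\ge\mu(Q,P)-\theta C_Kr\ge\mu(Q,P)-\varepsilon r$. This proves Eq. (16). ∎

### C. Proof of Theorem 2

Put $\eta=1/T$ and $\varepsilon=\kappa\ln\lambda/96$, and take $s$ from Proposition 1. Below, $C''$ denotes constants that depend only on $W_1$, $W_2$ and $q$.

**Weak system.** We have

$$
G(P,Q)=i\int_0^\infty e^{iEt-\gamma t}\langle P|e^{-iHt}|Q\rangle\,dt .
$$

At $\gamma=2\eta$, the Cauchy-Schwarz inequality gives $|G(P,Q)|\le\sqrt{\rho_T}/2\eta$. Hence, for every $E$,

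$$
u(Q,P)-h(Q,P)\le\mathcal B:=\tfrac12\langle\ln\rho_T\rangle_\Delta-\ln(2\eta)-h(Q,P).
\tag{20}
$$

Taking $E=0$ and using Eq. (13) shows that $\mathcal B\ge r(\ln J-C_1)$. The constant $C_1$ depends only on $W_1$ and $W_2$.

**Strong system at large energies.** For $|E^+|\ge8(W_2+1)$ and $J<1$, use Eq. (17) with $\delta=|E^+|/2$. A coupling in $R\setminus\{P,Q\}$ then lies in an interval on which the Cauchy density varies by a factor of at most 49. Its conditional density is again at most $C/\delta$.

Bound each walk separately. Every interior visit contributes at most $C|E^+|^{-s}$, and the two ends contribute a constant. For large $|E^+|$, the sum over walks gives

$$
\langle|G^+(P,Q)|^s\rangle_\Delta\le CJ^{sr}(C|E^+|^{-s})^{r-1}.
$$

By the lower bound on $\mathcal B$, there is $E_0=E_0(s,W_1,W_2)$ such that this is at most $C''e^{s\mathcal B}(E_0/|E^+|)^{s(r-1)}$ for $|E^+|\ge E_0$.

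**Strong system at all energies.** For $|E^+|\le E_0$, apply Proposition 1 with $K=2W_2+E_0$, together with Eq. (20). If $s(r-1)\ge2$ and $2\eta,\gamma^+\le\gamma_0$, the two ranges combine to give

$$
\int\langle|G^+(P,Q)|^s\rangle_\Delta\,dE^+\le C''e^{s(\mathcal B+2\varepsilon r)} .
\tag{21}
$$

By Plancherel's theorem, $\rho_T^+=(\eta/\pi)\int|G^+(P,Q)|^2dE^+$ at $\gamma^+=\eta$. Divide the energy axis into intervals of length $\eta$. On each interval, bound the subharmonic function $|G^+|^s$ by its means over disks of radius $\eta/2$. This gives

$$
(\rho_T^+)^{s/2}\le C\eta^{s-2}\int_{\eta/2}^{3\eta/2}d\gamma^+\int|G^+(P,Q)|^s\,dE^+ .
$$

Jensen's inequality and Eq. (21) now yield, for every realization of the $v_i$,

$$
\langle\ln\rho_T^+\rangle_\Delta\le\langle\ln\rho_T\rangle_\Delta-2h(Q,P)+4\varepsilon r+\frac2s\ln(C''T).
\tag{22}
$$

**From response to fluctuations.** We have $\langle h(Q,P)\rangle=r\kappa\ln\lambda/6$ and $4\varepsilon r=r\kappa\ln\lambda/24$. Choose $c$ and $r_0$ so that the last term of Eq. (22) is also at most $r\kappa\ln\lambda/24$. Then

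$$
\langle\ln\rho_T\rangle_{W_1}-\langle\ln\rho_T\rangle_{W_2}\ge\tfrac14\,r\kappa\ln\lambda .
\tag{23}
$$

Let $F(V)=\langle\ln\rho_T\rangle_\Delta$. This function is bounded on $[-W_2,W_2]^L$, by $\rho_T\le1$ and the lower bound on $\mathcal B$. Differentiating the density of the potential shows that $\langle F\rangle$ is absolutely continuous in $\ln W_V$, with

$$
\Big|\frac{d\langle F\rangle}{d\ln W_V}\Big|
=\Big|\Big\langle F\sum_{i=1}^L\Big[1+v_i\frac{q'(v_i)}{q(v_i)}\Big]\Big\rangle\Big|
\le\sigma[\ln\rho_T]\sqrt{L\,I(0)} .
$$

Integrating from $W_1$ to $W_2$ and using Eq. (23) gives Eq. (7). ∎

## V. CROSSOVER SCALE AND ANALOGY WITH DIRECTED POLYMERS

### A. Non-decaying interactions, $\alpha=0$

Consider a weak Gaussian potential at $E=0$. Then $I=2$ and $\kappa\simeq W_V^2/2W_D^2$. For $r\kappa\gg1$, Eq. (6) becomes

$$
\sigma[\ln|\psi_{\rm FSA}|^2]\gtrsim\frac1{6\sqrt2}\Big(\frac{W_V}{W_D}\Big)^2r^{1/2}.
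$$

A law $\sigma\simeq Ar^{1/3}$ must therefore fail no later than

$$
r_*\simeq(6\sqrt2A)^6\Big(\frac{W_D}{W_V}\Big)^{12}.
\tag{24}
$$

This is an upper bound on the range of KPZ scaling. We do not prove KPZ scaling below it.

The twelfth power leaves room for a very long transient. For the ratio $W_D/W_V=3$ used in Ref. [8], that factor alone exceeds $5\times10^5$. The theorems are thus consistent with good fits to $r^{1/3}$ on 256 sites. In the present model, such fits cannot be extrapolated to a KPZ phase at $W_V>0$.

### B. Decaying interactions, $\alpha>0$

Since $\kappa_r\to1$, Theorem 1 gives

$$
\liminf_{r\to\infty}\ r^{-1/2}\,\sigma[\ln|\psi_{\rm FSA}|^2]\ge\frac1{3\sqrt{I(E/2W_V)}} .
$$

This bound does not depend on $W_D$ or $\alpha$. Within the FSA there is therefore no positive value of $\alpha$ below which KPZ scaling holds asymptotically. This agrees with the observation in Ref. [8] that the apparent threshold decreases like $1/\ln L$.

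### C. Relation to polymers with positive weights

In the solvable model of Ref. [9], the $r^{1/2}$ fluctuations come from the random column parameters, which every path must sample. The same mechanism operates here. A path can avoid an unfavorable Fock site, but it must cross every bond of the chain between the initial and final positions. Lemma 1 replaces the missing Gibbs measure on paths, and Lemma 2 replaces monotonicity in the weights.

## VI. CONCLUSION

For two fermions with Lloyd interactions, an arbitrarily weak random potential rules out KPZ scaling at large Fock-space distance. In the FSA this holds for every $W_V>0$, every energy and every $\alpha\ge0$, with the explicit bound (6). For the exact wave packet at $\alpha=0$, it holds on average over any given window of potential strengths once the hopping is small enough. The observation time may be exponentially long in the distance.

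Several questions remain open.

- The results are lower bounds. We do not prove a matching upper bound, nor the value $\beta=1/3$ at $W_V=0$.
- The proofs use the Cauchy law of the interactions and the finite Fisher information of the potential. They do not cover the box distributions simulated in Ref. [8].
- Theorem 2 is averaged over $W_V$, concerns a time-averaged density, and has a threshold $J_0$ that depends on the window.

The extension to pair interactions at finite density, where the energies within one Fock level are themselves correlated, is also open.
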